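\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\NS}{NS}
\numberwithin{equation}{section}

\title[Complete families of rank two bundles]{The intersection theory of complete families of rank two vector bundles on a surface}
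\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective surface of Picard number one. The moduli space of stable rank $2$ vector bundles on $X$ with fixed determinant and large discriminant $\delta$ has dimension about $\delta$. We prove that its complete subvarieties have dimension $O(\delta^{3/4})$, whereas O'Grady's bound is linear in $\delta$. The proof combines a quadratic relation among tautological classes, valid over every smooth projective base, with a stratification of the moduli space. If either the rank or the Picard number is larger, linear growth does occur.
\end{abstract}

\maketitle

\section{Introduction}

This paper bounds the dimension of complete families of stable vector bundles on a surface. Let $X$ be a smooth connected projective surface over $\cc$ with a very ample class $H$. For a rank $2$ bundle $E$ on any variety, set $\Delta(E)=4c_2(E)-c_1(E)^2$. Given $\Lambda\in\Pic(X)$ and an integer $\delta>0$, let $M=M(\Lambda,\delta)$ be the moduli space of slope-stable rank $2$ vector bundles on $X$ with determinant $\Lambda$ and $\Delta=\delta$. It is quasi-projective, of dimension $\delta-3\chi(\O_X)$ when $\delta$ is large. We show that in Picard number one, a complete subvariety can account for only a vanishing fraction of this dimension.

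\begin{theorem}\label{main}
Suppose $X$ has Picard number one. There is a constant $C$, depending only on $X$, such that every complete subvariety $W\subset M(\Lambda,\delta)$ satisfies
\[\dim W\le C\,\delta^{3/4}.\]
\end{theorem}

The exponent drops for families that stay far from being unstable. For a line bundle $L$, put $\gamma(L)=(\Lambda-2L)\cdot H$. Stability of $E$ says that $\gamma(L)\ge1$ whenever $\Hom(L,E)\neq0$.

\begin{theorem}\label{m2}
Suppose $X$ has Picard number one. Let $W\subset M(\Lambda,\delta)$ be complete, and assume that $\gamma(L)\ge g>0$ for every line subsheaf $L$ of every bundle in $W$. Then $\dim W\le C(\sqrt\delta+\delta/g)$, where $C$ depends only on $(X,H)$.
\end{theorem}

Some comments on these results are in order.
\begin{enumerate}
\item Complete families on $\pp^2$ were studied by Hirschowitz and Hulek \cite{HH}. On any surface, O'Grady \cite[Theorem A]{OG} proved a bound that is linear in $\delta$, with slope less than $1$; see also \cite{An}. It is the basis of his approach to generic smoothness and irreducibility of $M$. To our knowledge, no sublinear bound was known for any surface, including $\pp^2$.
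\item Both hypotheses are needed. On a polarized surface, complete families of stable bundles of rank $r\ge2$ have dimension $o(c_2)$ for every determinant \emph{if and only if} $r=2$ and the Picard number is one (Corollary \ref{iff}).
\item The starting point is a contrast with $\pp^1$. Larson \cite[Theorem 1.2]{L} showed that the rational Chow ring of the stack of rank $2$, degree $d$ bundles on $\pp^1$ is the polynomial ring $\qq[a_1,a_2,a_2']$. Here $c_1=a_1+dz$ and $c_2=a_2+a_2'z$, with $z$ the hyperplane class. Now restrict a family of bundles on $\pp^2$, over a smooth projective base, to a line. Her generators then satisfy
\begin{equation}\label{plane}
(2a_2'-d\,a_1)^2=\delta\,(4a_2-a_1^2)
\end{equation}
in rational cohomology (Theorem \ref{rel}).
\item Restrict the family instead to a point of $X$. This gives a rank $2$ bundle on the base, and the relation says, roughly, that its Chern roots are not real. In large dimension, such a bundle becomes nef only after a large twist. We bound the twist that is needed on each stratum of a stratification of $M$.
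\end{enumerate}

\begin{remark}
The identity behind \eqref{plane} is a form of the Jacobi identity for the Atiyah class \cite{At,Ka}. The use of Segre classes against non-real Chern roots comes from the study of rank $2$ bundles on $\pp^n$, where it is associated with Schneider (see \cite{HS}). Bounding complete subvarieties one stratum at a time follows Diaz's work on $M_g$ \cite{Di}. We do not know whether the exponent $3/4$ is optimal, and our proof is restricted to characteristic zero.
\end{remark}

Section \ref{prelim} collects three facts about positivity. In Section \ref{con}, we construct families over complete subvarieties, study their tautological classes, and define the strata. Section \ref{relsec} proves the quadratic relation and turns it into a numerical criterion. In Section \ref{bound}, we apply the criterion to each stratum and prove the theorems.

\section{Preliminaries on nef classes}\label{prelim}

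Let $K$ be a smooth connected projective variety of dimension $m$. A real $(1,1)$-class is \emph{nef} if it is a limit of K\"ahler classes; for divisor classes this is the usual notion. Fix a nef class $\omega$ with $\omega^m>0$. For $\alpha\in H^{2k}(K,\cc)$ with $k\le m$, write
\[\av{\alpha}=\frac{\alpha\cdot\omega^{m-k}}{\omega^m}.\]
Call a real $(1,1)$-class $t$ \emph{bounded} if $\omega+t$ and $\omega-t$ are both nef. When $m$ is large, $\av{\,\cdot\,}$ is nearly multiplicative on bounded classes.

\begin{Lemma}\label{conc}
If $t_1,\dots,t_k$ are bounded and $k\le m$, then $|\av{t_1\cdots t_k}|\le1$ and
\[|\av{t_1\cdots t_k}-\av{t_1}\cdots\av{t_k}|\le C_k/\sqrt m,\]
where $C_k$ depends only on $k$.
\end{Lemma}

\begin{proof}
A bounded class is $t=n_+-n_-$, where the classes $n_\pm=(\omega\pm t)/2$ are nef and have sum $\omega$. Expanding the product gives the first claim.

The bounded classes form a symmetric convex set, so by polarization we may assume in the second claim that all $t_i$ equal $t$. We may also assume $m\ge2$. Give $(\epsilon_1,\dots,\epsilon_m)\in\{\pm1\}^m$ the probability $n_{\epsilon_1}\cdots n_{\epsilon_m}/\omega^m$. A product of $k$ of the $\epsilon_i$ with distinct indices has expectation $\av{t^k}$. Let $S=\frac1m\sum\epsilon_i$. The Hodge index theorem gives $\av{t^2}\le\av t^2$, so
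\[\mathbf E S=\av t,\qquad \mathbf E S^2=\tfrac1m+(1-\tfrac1m)\av{t^2}\le\tfrac1m+\av t^2.\]
Thus $S$ has variance at most $1/m$. Since $|S|\le1$, we get $|\mathbf ES^k-\av t^k|\le k/\sqrt m$. Finally, in the expansion of $S^k$, the proportion of terms with a repeated index is at most $\binom k2/m$. Hence $|\mathbf ES^k-\av{t^k}|\le k^2/m$.
\end{proof}

A semipositive $(1,1)$-form $\beta$ defines a seminorm on holomorphic tangent vectors by $|v|_\beta^2=-\sqrt{-1}\,\beta(v,\bar v)$.

\begin{Lemma}\label{forms}
Let $\beta$ be a closed semipositive $(1,1)$-form with $\omega-[\beta]$ nef. Let $\theta_1,\dots,\theta_p$, with $p\geq 1$, be holomorphic $2$-forms satisfying $|\theta_i(v,w)|\le|v|_\beta|w|_\beta$. If $t_1,\dots,t_k$ are bounded and $2p+k\le m$, then
\[|\av{\theta_1\bar\theta_1\cdots\theta_p\bar\theta_p\,t_1\cdots t_k}|\le(4p/m)^p.\]
\end{Lemma}

\begin{proof}
Put $\Theta=\theta_1\wedge\cdots\wedge\theta_p$. The class $\Theta\bar\Theta$ has nonnegative intersection with products of nef classes. Expanding the $t_i$ as above reduces us to $k=0$. By continuity, we may assume that $\omega$ is represented by a K\"ahler form $\Omega\ge\beta$.

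At a given point, each $\theta_i$ takes the form $\sum_{a\le m/2}\lambda_a\,e_{2a-1}\wedge e_{2a}$ in some unitary coframe, with $|\lambda_a|\le1$. If $\eta$ has type $(2l-2,0)$, every coefficient of $\theta_i\wedge\eta$ is a sum of at most $l$ terms. By Cauchy--Schwarz, $|\theta_i\wedge\eta|^2\le l\cdot\frac m2\,|\eta|^2$. It follows that $|\Theta|^2\le p!\,(m/2)^p$. Using $m!/(m-2p)!\ge(m/e)^{2p}$, we find
\[\frac{\Theta\wedge\bar\Theta\wedge\Omega^{m-2p}}{\Omega^m}=\frac{(m-2p)!}{m!}|\Theta|^2\le p!\Big(\frac{e^2}{2m}\Big)^p\le\Big(\frac{4p}m\Big)^p.\qedhere\]
\end{proof}

The last fact is a special case of the relative Bogomolov inequality (compare \cite{Mo}).

\begin{Lemma}\label{bog}
Let $Y$ be a smooth projective surface with an ample $\qq$-divisor $A$, and let $B$ be a smooth connected projective curve. Let $\F$ be a rank $2$ bundle on $Y\times B$. If some $\F_t$ is slope-semistable with respect to $A$, then $\Delta(\F)\cdot A\ge0$.
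\end{Lemma}

\begin{proof}
By Mehta--Ramanathan \cite[Theorem 7.2.1]{HL}, there is a smooth curve $\Gamma$ in a multiple of $A$ with $\F_t|_\Gamma$ semistable. Suppose $\Delta(\F|_{\Gamma\times B})<0$. Bogomolov's theorem \cite[Theorem 7.3.3]{HL} gives a saturated line subsheaf $N\subset\F|_{\Gamma\times B}$ such that $2N-c_1(\F)$ lies in the open positive cone. By the Hodge index theorem, this class has positive degree on $\Gamma\times\{t\}$. Then $N$ destabilizes $\F_t|_\Gamma$, a contradiction.
\end{proof}

\section{Construction of the families and the strata}\label{con}

Until Corollary \ref{iff}, the surface $X$ has Picard number one. Set $q=h^1(\O_X)$. Constants implied by $O(\cdot)$ depend only on $(X,H)$. Subvarieties are irreducible.

\subsection{Families and tautological classes}
Let $\E$ be a rank $2$ bundle on $X\times K$, with $K$ smooth, connected and projective, whose fibers $\E_t$ lie in $M$. Let $p\colon X\times K\to K$ be the projection. For $x\in X$ and $\alpha\in H^*(X,\cc)$, define
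\[V_x=\E|_{\{x\}\times K},\qquad \mu(\alpha)=p_*(\Delta(\E)\cdot\alpha),\qquad b=\mu(H),\qquad c=\Delta(V_x).\]
The classes $c\in H^4(K,\qq)$ and $c_1(V_x)\in H^2(K,\qq)$ do not depend on $x$.

We call $(K,\E)$ \emph{admissible} if $K\to M$ is generically finite onto its image and $\mu$ vanishes on $H^1(X)$. The second condition says that $\Delta(\E)$ has no K\"unneth component in $H^3(X)\otimes H^1(K)$, and it is preserved by pullback. A subvariety of $M$ is \emph{admissible} if it is the image of an admissible family.

\begin{Lemma}\label{adm}
Every complete subvariety $W\subset M$ contains an admissible subvariety of codimension at most $q$. Closed subvarieties of admissible subvarieties are admissible.
\end{Lemma}

\begin{proof}
The GIT construction presents $M$ as the base of a principal $\mathrm{PGL}_N$-bundle \cite[Corollary 4.3.5]{HL}, and a universal bundle exists over the associated $\pp^{N-1}$-bundle. Resolving a multisection over $W$ gives a family $(K,\E)$ with $K\to W$ surjective and generically finite.

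The map $\mu\colon H^1(X,\qq)\to H^1(K,\qq)$ is a morphism of Hodge structures. A nonzero multiple of it is therefore induced by a morphism $K\to\Alb(K)\to\Alb(X)$. The component of a fiber of this morphism through a general point of $K$ is admissible and has codimension at most $q$.

For the second claim, let $W'$ be a closed subvariety of the image of an admissible $K$. Pull the family back to a resolution of a subvariety of $K$ that is generically finite onto $W'$.
\end{proof}

\begin{Lemma}\label{wp}
Let $(K,\E)$ be admissible, of dimension $m$.
\begin{enumerate}
\item For every K\"ahler class $\kappa$ on $X$, the class $\mu(\kappa)$ is nef.
\item The class $b$ is represented by a semipositive form $\beta$, and $b^m>0$.
\item For $\sigma\in H^{2,0}(X)$, the holomorphic $2$-form $\mu(\sigma)$ satisfies $|\mu(\sigma)(v,w)|\le C_\sigma|v|_\beta|w|_\beta$, where $C_\sigma$ depends only on $(X,H,\sigma)$.
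\end{enumerate}
\end{Lemma}

\begin{proof}
This is the usual computation of the Weil--Petersson form; see \cite{ST} or \cite[Section 4]{BS}. Let $\kappa$ be a K\"ahler form. Since the Picard number is one, the $\kappa$-degree of a line bundle is a fixed positive multiple of its $H$-degree. So every $\E_t$ is $\kappa$-stable and carries a Hermite--Einstein metric \cite{Do,UY}. After normalizing determinants, these metrics form a smooth metric on $\E$.

Let $F$ be the trace-free part of its curvature, so that $\frac1{2\pi^2}\tr(F\wedge F)$ represents $\Delta(\E)$. Write $F=F_X+F'+F_K$ according to whether two, one or none of the differentials come from $X$. In local coordinates $t_k$ on $K$,
\[F'=\sum_k(dt_k\wedge\alpha_k-d\bar t_k\wedge\alpha_k^*),\]
where the $(0,1)$-form $\alpha_k$ represents the Kodaira--Spencer class of $\partial/\partial t_k$, up to sign. The Hermite--Einstein equation says $F_X\wedge\kappa=0$, and $F_X\wedge\sigma=0$ for reasons of type. So only $\tr(F'\wedge F')$ contributes to the fiber integrals. Up to universal nonzero constants, the first of them positive, $\mu(\kappa)$ and $\mu(\sigma)$ are represented by
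\[\sqrt{-1}\sum_{k,l}(\alpha_k,\alpha_l)_{L^2}\,dt_k\wedge d\bar t_l\qquad\text{and}\qquad\sum_{k,l}\Big(\int_X\tr(\alpha_k\wedge\alpha_l)\wedge\sigma\Big)dt_k\wedge dt_l.\]
The first form is semipositive, which proves (1). Now fix, once and for all, a form $\kappa$ in the class $H$, and let $\beta$ be the resulting representative of $b$. It is positive wherever the Kodaira--Spencer map is injective. This holds at a general point of $K$, which proves (2). Part (3) is the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Special subsheaves}
Let $E\in M$, and let $s\colon L\to E$ be a nonzero map from a line bundle. We say $s$ is \emph{saturated} if its zero scheme $Z(s)$ is finite. We say $s$ is \emph{special at $x$} if $\ord_x s>\gamma(L)$. For an integer $J\ge1$, define
\[\Sigma_x(J)=\{E\in M:\ \ord_xs>J\gamma(L)\text{ for some nonzero }s\colon L\to E\}.\]
Because $H$ is very ample, an effective divisor $\Gamma$ has multiplicity at most $\Gamma\cdot H$ at every point. Dividing $s$ by an equation of $\Gamma$ lowers $\gamma(L)$ by $2\Gamma\cdot H$ and lowers $\ord_xs$ by at most $\Gamma\cdot H$. Hence saturating $s$ does not decrease $\ord_xs-J\gamma(L)$.

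\begin{Lemma}\label{special}
Let $E\in M$.
\begin{enumerate}
\item If $s\colon L\to E$ is saturated and special at $x$, then $\ord_xs<\sqrt\delta$, and $Z(s)$ has length at most $\delta$.
\item At most one saturated line subsheaf of $E$ is special at some point of $X$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Put $j=\ord_xs$. Then
\[4j^2\le4\operatorname{length}Z(s)=\delta+(\Lambda-2L)^2\le\delta+\gamma(L)^2<\delta+j^2,\]
and both claims follow.

(2) Suppose that $s_i\colon L_i\to E$ is special at $x_i$ for $i=1,2$, and that $s_1\wedge s_2\ne0$. The divisor of $s_1\wedge s_2$ has degree $\frac12(\gamma(L_1)+\gamma(L_2))$. Its multiplicity at $x_i$ exceeds $\gamma(L_i)$. For one of the two indices, this multiplicity exceeds the degree, which is impossible.
\end{proof}

For $E\in\Sigma_x(1)$, let $s_E\colon L_E\to E$ be its saturated special subsheaf, and set
\[\gamma(E)=\gamma(L_E),\qquad\psi_x(E)=\ord_xs_E-\gamma(E).\]
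By Lemma \ref{special},
\begin{equation}\label{range}
1\le\psi_x(E)<\sqrt\delta\quad\text{and}\quad1\le\gamma(E)<\sqrt\delta/J\qquad\text{for }E\in\Sigma_x(J).
\end{equation}

\begin{Lemma}\label{closed}
The sets $\Sigma_x(J)$ are closed in $M$. On $\Sigma_x(1)$, the functions $\psi_x$ and $-\gamma$ are upper semicontinuous.
\end{Lemma}

\begin{proof}
The line bundles with $\gamma(L)=g$ form a projective subscheme of $\Pic(X)$. By semicontinuity, the set $\Sigma_{g,j}$ of bundles $E$ with $\Hom(L,\mathfrak m_x^jE)\ne0$ for some such $L$ is closed. Consider the finitely many pairs with $1\le g<j<\sqrt\delta$. The set $\Sigma_x(J)$ is the union of those $\Sigma_{g,j}$ with $j>Jg$. The sets $\{\psi_x\ge k\}$ and $\{\gamma\le k\}$ are the unions of those with $j-g\ge k$ and with $g\le k$, respectively.
\end{proof}

\section{The quadratic relation}\label{relsec}

The relation requires neither stability nor a hypothesis on the Picard number.

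\begin{theorem}\label{rel}
Let $\E$ be any rank $2$ bundle on $X\times K$, with $K$ smooth and projective. Write $\Delta(\E)=Q_0+Q_1+Q_2$, where $Q_i\in\bigoplus_jH^{i,j}(X)\otimes H^*(K,\cc)$. Then
\[Q_1^2=4Q_0Q_2.\]
\end{theorem}

\begin{proof}
Choose a Hermitian metric on $\E$. Let $\nabla=\nabla'+\bar\partial$ be the Chern connection and $F$ the trace-free part of its curvature. Write $F=P+R$, where the holomorphic differential in $P$ comes from $X$ and the one in $R$ comes from $K$. The splitting $\Omega^1_{X\times K}=\Omega^1_X\oplus\Omega^1_K$ is holomorphic, so $\bar\partial P=\bar\partial R=0$. In Dolbeault cohomology,
\[2\pi^2Q_2=[\tr P^2],\qquad2\pi^2Q_1=[2\tr PR],\qquad2\pi^2Q_0=[\tr R^2].\]
Locally, $P$ and $R$ are trace-free $2\times2$ matrices over the commutative ring of forms of even degree. Such matrices satisfy
\begin{equation}\label{gram}
\tr([R,P]^2)=2\big((\tr PR)^2-\tr P^2\,\tr R^2\big).
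\end{equation}
On the other hand,
\[[R,P]=[F,P]=(\bar\partial\nabla'+\nabla'\bar\partial)P=\bar\partial(\nabla'P).\]
So the left side of \eqref{gram} is $\bar\partial$-exact. Since $X\times K$ is compact K\"ahler, its Dolbeault cohomology ring is identified with $H^*(X\times K,\cc)$, compatibly with the K\"unneth decomposition.
\end{proof}

For $X=\pp^2$ with $H$ a line, we have $\Delta(\E)=\delta H^2+Hb+c$, and the theorem reads $b^2=4\delta c$. Restricting to a line gives $b=4a_2'-2da_1$ and $c=4a_2-a_1^2$, which yields \eqref{plane}.

On other surfaces, transcendental classes contribute. Fix a basis $t_i$ of the real $(1,1)$-classes orthogonal to $H$ that is orthonormal for minus the intersection form. Fix also a basis $\sigma_k$ of $H^{2,0}(X)$ that is orthonormal for $\int\sigma\wedge\bar\sigma'$. Put $\tau_i=\mu(t_i)$ and $\theta_k=\mu(\sigma_k)$.

\begin{Corollary}\label{formula}
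For an admissible family,
\[4\delta\,c=\frac{b^2}{H^2}-\sum_i\tau_i^2-4\sum_k\theta_k\bar\theta_k.\]
\end{Corollary}

\begin{proof}
The components of $\Delta(\E)$ along $H^0(X)$, $H^3(X)$ and $H^4(X)$ are $c$, $0$ and $\delta[\mathrm{pt}]$. Its component along $H^2(X)$ is
\[\frac{H\otimes b}{H^2}-\sum_it_i\otimes\tau_i+\sum_k(\sigma_k\otimes\bar\theta_k+\bar\sigma_k\otimes\theta_k).\]
Apply $p_*$ to Theorem \ref{rel}. The component along $H^1(X)$ does not contribute, because it can only pair with the one along $H^3(X)$. We obtain $b^2/H^2-\sum\tau_i^2=4(\delta c+\sum\theta_k\bar\theta_k)$.
\end{proof}

We now convert the relation into a bound on dimension. By a \emph{curve in $K$} we mean a morphism $B\to K$ from a smooth connected projective curve.

\begin{Proposition}\label{crit}
Let $(K,\E)$ be admissible of dimension $m$, let $x\in X$, and let $\lambda\ge1$. Suppose $\omega\in\NS(K)_\qq$ has the following properties:
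\begin{enumerate}
\item $\omega-b$ is nef and $\omega\cdot b^{m-1}\le3\,b^m$;
\item $2\deg S-\deg V_x|_B\le\lambda\,\omega\cdot B$ for every curve $B$ in $K$ and every line subbundle $S\subset V_x|_B$.
\end{enumerate}
Then $m=O(\lambda\sqrt\delta)$.
\end{Proposition}

\begin{proof}
Put $\rho=2\lambda\sqrt\delta$. If the claim fails, there is a sequence of examples with $m/\rho\to\infty$, and in particular $m\to\infty$. Since $\omega$ is nef, condition (2) survives an increase of $\lambda$. Replacing $\rho$ by $\sqrt{m\rho}$, we may assume that $\rho\to\infty$ as well.

We use the averages $\av{\,\cdot\,}$ of Section \ref{prelim} with respect to $\omega$. The numbers $\omega^ib^{m-i}$ are positive by Lemma \ref{wp}(2), and they form a log-concave sequence \cite[Section 1.6]{Laz}. Hence
\[1\ge\av b=\frac{b\,\omega^{m-1}}{\omega^m}\ge\frac{b^m}{\omega\,b^{m-1}}\ge\frac13.\]
After passing to a subsequence, $\av b/\sqrt{H^2}$ converges to some $a>0$.

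Next we estimate the powers of $z=4\delta c$. The class $b$ is bounded. Choose $\eta>0$, depending only on $(X,H)$, so that all the classes $H\pm\eta t_i$ are K\"ahler. By Lemma \ref{wp}(1), the classes $b\pm\eta\tau_i$ are nef, so $\eta\tau_i$ is bounded. The push forward of $\Delta(\E)\cdot\omega^{m-1}$ to $X$ is a rational $(1,1)$-class, hence a multiple of $H$. Therefore $\av{\tau_i}=0$. By Lemma \ref{wp}(3), fixed nonzero multiples of the $\theta_k$ satisfy the hypothesis of Lemma \ref{forms}.

Expand $z^k$ using Corollary \ref{formula}, and apply Lemmas \ref{conc} and \ref{forms} to each monomial. For fixed $k$, the average of a monomial containing some $\tau_i$ or some $\theta_l$ tends to $0$. We conclude that there is a constant $C'$, depending only on $(X,H)$, such that
\begin{equation}\label{moments}
|\av{z^k}|\le (C')^k\ \text{ whenever }2k\le m,\qquad\av{z^k}\to a^{2k}\ \text{ for each fixed }k.
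\end{equation}

Let $\pp(V_x)\to K$ be the bundle of rank one quotients, and set $\zeta=2c_1(\O(1))-c_1(V_x)$. Then $\zeta^2=-c$, and $\zeta$ has degree $2$ on the fibers. Condition (2) says that $\zeta+\lambda\omega$ is nef. So $(\zeta+\lambda\omega)^N\omega^{m+1-N}\ge0$ for $1\le N\le m+1$. Expanding and dividing by a positive number, we get
\begin{equation}\label{segre}
\sum_{2k+1\le N}(-1)^k\binom N{2k+1}\frac{\av{z^k}}{\rho^{2k+1}}\ge0.
\end{equation}
Put $y=3\pi/(2a)$ and $N=\lfloor y\rho\rfloor$. This is eventually allowed, because $m/\rho\to\infty$. The quantity $\binom N{2k+1}\rho^{-2k-1}$ is at most $y^{2k+1}/(2k+1)!$ and converges to it. By \eqref{moments} and dominated convergence, the left side of \eqref{segre} tends to
\[\sum_{k\ge0}(-1)^k\frac{y^{2k+1}a^{2k}}{(2k+1)!}=\frac{\sin(ay)}a=-\frac1a.\]
This is a contradiction.
\end{proof}

\section{The dimension bound}\label{bound}

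To apply Proposition \ref{crit}, we must bound the instability of $V_x$ along curves. We do so with an elementary modification on the blow-up $\widetilde X$ of $X$ at $x$. Let $e$ be the exceptional curve. For rational $0<\epsilon<1$, the class $A_\epsilon=H-\epsilon e$ is ample.

Let $B$ be a curve in $K$, let $S\subset V_x|_B$ be a line subbundle with quotient $T$, and put $d=\deg S-\deg T$. Pull $\E$ back to $\widetilde X\times B$. Its restriction to $e\times B$ is $\O_e\boxtimes V_x|_B$, so we can form the rank $2$ bundle
\[\E'=\ker(\E\to\O_e\boxtimes T).\]
If $f$ denotes the class of a fiber of $\widetilde X\times B\to B$, then $c_1(\E')=c_1(\E)-e$ and $\Delta(\E')=\Delta(\E)-2d\,ef-e^2$. Since $\Delta(\E)\cdot e=0$, we have
\begin{equation}\label{mod}
\Delta(\E)\cdot A_\epsilon=b\cdot B,\qquad\Delta(\E')\cdot A_\epsilon=b\cdot B-2\epsilon d.
\end{equation}

We begin with the open stratum.

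\begin{Lemma}\label{open}
If $W$ is admissible and disjoint from $\Sigma_x(J)$, then $\dim W=O(J\sqrt\delta)$.
\end{Lemma}

\begin{proof}
Choose an admissible family with image $W$, and take $\epsilon=1/(3J)$. We claim that each $\E'_t$ is $A_\epsilon$-semistable. A line subsheaf of $\E'_t$ has the form $L(ke)$ with $L\in\Pic(X)$, and it induces a nonzero map $s\colon L\to\E_t$ on $X$ with $\ord_xs\ge k$. So $k\le J\gamma(L)$, and
\[\big(c_1(\E'_t)-2L-2ke\big)\cdot A_\epsilon=\gamma(L)-(2k+1)\epsilon\ge0.\]
This proves the claim. Lemma \ref{bog} and \eqref{mod} now give $d\le\frac{3J}2\,b\cdot B$. Apply Proposition \ref{crit} with $\omega=b$ and $\lambda=3J/2$.
\end{proof}

On the remaining strata, the special subsheaf provides a second divisor class. With its help we obtain a bound that does not grow with the order of vanishing.

\begin{Lemma}\label{strata}
Let $W\subset\Sigma_x(1)$ be admissible. Suppose that $\gamma$ is constant on $W$, and that $J\le\psi_x<2J$ on $W$ for some integer $J\ge1$. Then $\dim W=O(\sqrt\delta)$.
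\end{Lemma}

\begin{proof}
\emph{Step 1: the special subsheaves form a family.}
Let $E\in W$, and let $L$ be a line bundle with $\gamma(L)=\gamma$. By Lemma \ref{special}(2), a nonzero map $L\to\mathfrak m_x^{\gamma+1}E$ factors through $L_E$. It is an isomorphism onto $L_E$, because the degrees agree. So $\Hom(L,\mathfrak m_x^{\gamma+1}E)$ has dimension $1$ if $L\cong L_E$, and is zero otherwise. In particular, the pairs $(E,L_E)$ form a closed subset of $W\times\Pic(X)$, which is projective and maps bijectively to $W$. Passing to a fiber over $\Pic(X)$ costs at most $q$ dimensions. We may therefore assume that $L_E=L$ is constant.

Let $(K,\E)$ be an admissible family with image $W$. By Grauert's theorem, $N=p_*(\E\otimes L^{-1}\otimes\mathfrak m_x^{\gamma+1})$ is a line bundle whose formation commutes with base change. We obtain a map
\[s\colon\LL=L\boxtimes N\to\E\]
that restricts to the saturated special subsheaf on every fiber. Its zero scheme $Z$ is a local complete intersection of codimension $2$ that is finite over $K$, hence flat. Its degree is at most $\delta$. Define
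\[u=2c_1(N)-c_1(V_x).\]
Since $\det\E_t$ is constant, we have $c_1(\E)-2c_1(\LL)=(\Lambda-2L)-u$.

\emph{Step 2: we may assume that $-u$ is $\qq$-effective.}
Let $\nu$ be the number of distinct points in a general fiber $Z_t$. Suppose first that $\nu\le\sqrt\delta$. The map sending $t$ to the $0$-cycle of $Z_t$ has image of dimension at most $2\nu$. Its fiber through a general point gives a subvariety $W'\subset W$, of codimension at most $2\sqrt\delta$, on which the support of $Z_t$ is constant. Choose $x'\in X$ outside this support. By Lemma \ref{special}(2), $W'$ is disjoint from $\Sigma_{x'}(1)$. Lemma \ref{open} then finishes the proof in this case.

Suppose instead that $\nu>\sqrt\delta$. Choose a dense open subset of $K$ on which $K\to M$ is quasi-finite. After shrinking it and passing to a finite \'etale cover, $Z$ splits into $\nu$ disjoint flat families. One of them has degree $\ell\le\sqrt\delta$. It defines a map to the Hilbert scheme of $\ell$ points on $X$, which has dimension $2\ell$. Take a component of a nonempty fiber, and replace $K$ by a resolution of the closure of its image in $K$. This costs at most $2\sqrt\delta$ dimensions, and the family remains admissible. There is now a fixed subscheme $Z_1\subset X$ of length $\ell$, supported at one point $x_1$, which is a connected component of $Z_t$ for general $t$.

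Let $I$ be the ideal of $Z_1$. The map $s$ vanishes on $Z_1\times\{t\}$ for general $t$, hence on $Z_1\times K$. It therefore induces a map
\[(\E^\vee\otimes\LL)|_{Z_1\times K}\longrightarrow (I/I^2)\boxtimes\O_K.\]
For general $t$, the two components of $s_t$ form a regular sequence generating $I$ near $x_1$, so this map is an isomorphism over $t$. Pushing forward to $K$ gives a generically invertible map of vector bundles with trivial target. The source is an iterated extension of $\ell$ copies of $V_{x_1}^\vee\otimes N$, so its first Chern class is $\ell u$. Taking determinants shows that $-\ell u$ is effective or zero. With $m=\dim K$, we conclude that
\begin{equation}\label{uneg}
u\cdot b^{m-1}\le0.
\end{equation}

\emph{Step 3: two inequalities on curves.}
Let $B$ be a curve in $K$. Let $j=\ord_xs_t$ for general $t\in B$, and put $\psi=j-\gamma$, so that $J\le\psi\le2J-1$. On $\widetilde X\times B$, the map $s$ induces $\LL(je)\to\E$. Its zero locus does not contain $e\times B$, and it has finite fibers over $B$ away from $e\times B$. So it has codimension $2$ or is empty, and $c_2(\E\otimes\LL(je)^{-1})$ is effective. Intersect with the nef class $A=A_{1/2}$ and use \eqref{mod}:
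\[0\le\Big(\Delta(\E)+\big(\Lambda-2L-2je-(u\cdot B)f\big)^2\Big)\cdot A=b\cdot B+2\psi\,(u\cdot B).\]
Since $b$ is nef and $\psi\ge J$, it follows that $(b+2Ju)\cdot B\ge0$. Thus $b+2Ju$ is nef.

Now let $S$, $d$ and $\E'$ be as at the start of this section. Since $\E(-e)\subset\E'\subset\E$, the map $s$ induces $\LL(ke)\to\E'$ with no divisorial zeros, for $k=j$ or $k=j-1$. The same computation gives
\[0\le b\cdot B-d+2w\,(u\cdot B),\qquad w=k+\tfrac12-\gamma=\psi\pm\tfrac12.\]
Here $0<w<2J$. Therefore
\begin{equation}\label{dbound}
d\le b\cdot B+4J\max(u\cdot B,0)\le b\cdot B+2(b+2Ju)\cdot B,
\end{equation}
where the last step uses that both $b$ and $b+2Ju$ are nef.

\emph{Step 4: conclusion.}
Put $\omega=b+2(b+2Ju)$. Then $\omega-b$ is nef, and $\omega\cdot b^{m-1}\le3b^m$ by \eqref{uneg}. By \eqref{dbound}, Proposition \ref{crit} applies with $\lambda=1$. Hence $m=O(\sqrt\delta)$, and the original $W$ has dimension at most $m+q+2\sqrt\delta$.
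\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the following observation. Let $W$ be a projective variety and $Y\subset W$ a closed subset. Suppose that every closed subvariety disjoint from $Y$ has dimension at most $n$. Then
\begin{equation}\label{cut}
\dim W\le\dim Y+n+1,
\end{equation}
where $\dim\emptyset=-1$. Indeed, the intersection of $W$ with $\dim Y+1$ general hyperplanes misses $Y$.

By Lemma \ref{adm}, we may assume that $W$ is admissible, and then so are its closed subvarieties. Fix $x\in X$ and put $J_0=\lceil\delta^{1/4}\rceil$. Lemma \ref{open} and \eqref{cut} give
\[\dim W\le\dim\big(W\cap\Sigma_x(J_0)\big)+O(\delta^{3/4}).\]

On $\Sigma_x(J_0)$, consider the integer-valued function $\varphi=\lfloor\log_2\psi_x\rfloor-\gamma$. By \eqref{range}, it takes $O(\delta^{1/4})$ values. Let $W'$ be a closed subvariety of $W\cap\Sigma_x(J_0)$. By Lemma \ref{closed}, the functions $\lfloor\log_2\psi_x\rfloor$ and $-\gamma$ both attain their minima on a dense open subset of $W'$. Let $Y$ be the set where at least one of them is larger. Lemma \ref{strata} applies to every closed subvariety of $W'$ that misses $Y$. So \eqref{cut} gives
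\[\dim W'\le\dim Y+O(\sqrt\delta).\]
On $Y$, the function $\varphi$ strictly exceeds its minimum on $W'$. Repeating the argument with a largest component of $Y$, we reach the empty set after $O(\delta^{1/4})$ steps. Thus $\dim W'=O(\delta^{3/4})$.

Finally, stability does not depend on $H$ in Picard number one, so the constant depends only on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{m2}]
Take $J=\lceil\sqrt\delta/g\rceil$. By \eqref{range}, every bundle in $\Sigma_x(J)$ has a line subsheaf with $\gamma<g$. So $W$ is disjoint from $\Sigma_x(J)$. Lemmas \ref{adm} and \ref{open} give $\dim W=O(J\sqrt\delta)=O(\sqrt\delta+\delta/g)$.
\end{proof}

We close by checking that Theorem \ref{main} covers every case in which such a bound can hold. The examples are the standard projective spaces of extensions.

\begin{Corollary}\label{iff}
Let $(X,H)$ be any polarized smooth complex projective surface, and let $r\ge2$. The following are equivalent.
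\begin{enumerate}
\item For each $\Lambda\in\Pic(X)$, complete subvarieties of the moduli space of slope-stable rank $r$ bundles with determinant $\Lambda$ have dimension $o(c_2)$ as $c_2\to\infty$.
\item The rank $r$ is $2$ and $X$ has Picard number one.
\end{enumerate}
\end{Corollary}

\begin{proof}
Theorem \ref{main} shows that (2) implies (1). For the converse, let $h$ be the least positive $H$-degree of a line bundle on $X$. Let $F$ be a slope-stable bundle of rank $r-1$ and degree $-h$. We claim that every nonsplit extension
\[0\to F\to E\to\O_X\to0\]
is slope-stable. A saturated destabilizing subsheaf $G$ has degree greater than $-h$, hence degree at least $0$. Nonzero subsheaves of $F$ have negative degree, and subsheaves of $\O_X$ have degree at most $0$. So $G\cap F=0$, and $G$ is a line bundle of degree $0$ that injects into $\O_X$. This splits the extension, which proves the claim.

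The projective space of lines in $H^1(F)$ carries a universal extension of $\O$ by $F\boxtimes\O(1)$. Multiply its discriminant $2rc_2-(r-1)c_1^2$ by $H$ and push forward. The result is $2h$ times the hyperplane class. This class would vanish on any curve along which the bundle is constant. So the map to the moduli space is finite, and its image is complete of dimension at least $-\chi(F)-1$.

If $r\ge3$, we can choose $F$ with fixed determinant and arbitrarily large $c_2$ \cite[Theorem 5.2.5]{HL}. Then $-\chi(F)=c_2(E)-O(1)$.

If $r=2$ and the Picard number is at least two, choose line bundles $F_0$ and $P$ with $F_0\cdot H=-h$, $P\cdot H=0$ and $P^2<0$. Take $F=F_0\otimes P^{2k}$ with $k\to\infty$. The bundles $E\otimes P^{-k}$ have determinant $F_0$ and discriminant $\delta=-F^2$, which grows like $k^2$. By Riemann--Roch, $-\chi(F)=\delta/2+O(\sqrt\delta)$.

In both cases (1) fails.
\end{proof}

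\end{document}
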